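# Lattice map for Anderson t-motives: modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattices of pure uniformizable Anderson t-motives of rank $r$ and dimension $n$ form an open subset $\Omega$ of a Grassmannian, the analog of the Siegel half space. For $2\le n\le r-2$ it was not known whether $\Omega$ carries modular forms for $GL_r(\mathbb F_q[\theta])$. We determine all of them. If $\gcd(n,r)>1$, every meromorphic modular form is constant. If $\gcd(n,r)=1$, the lattice map identifies the analytic modular forms, subject to no growth condition, with the algebraic sections of powers of the Hodge bundle on the moduli space of *all* pure t-motives, uniformizable or not. Hence the spaces of modular forms are finite dimensional, the field of modular functions has transcendence degree $n(r-n)$, and the whole moduli space is open and dense in Proj of the ring of modular forms. The proof combines Hartogs extension across the non-uniformizable locus with a Koecher principle obtained by reduction at infinity.

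## 0. Introduction

Over function fields, the part of abelian varieties is played by the t-motives of Anderson [A]. In the classical theory, lattices describe both the individual abelian varieties and the algebraic geometry of their moduli space:

**Theorem 0.1** (Siegel, Koecher, Satake, Baily; see [F]). Let $g\ge2$. The holomorphic functions on the Siegel half space which transform with weight $k$ under $Sp_{2g}(\mathbb Z)$ form a finite dimensional space. Every invariant meromorphic function is a quotient of two such forms. The moduli space of principally polarized abelian varieties is open and dense in Proj of the ring of these forms.

We prove the analog of this theorem for t-motives. Let $K_\infty=\mathbb F_q((1/\theta))$, and let $C=\mathbb C_\infty$ be the completion of its algebraic closure. All t-motives have nilpotent operator $N=0$, rank $r$ and dimension $n$, with $0<n<r$. Put $d=n(r-n)$. A uniformizable $M$ has a lattice $L(M)\subset C^n$, and a basis of $L(M)$ gives an $n\times r$ *period matrix* $P$. Let $\tilde\Omega$ be the set of period matrices of pure uniformizable t-motives, and let $\Omega=GL_n\backslash\tilde\Omega$ be its image in the Grassmannian. If $P=(I_n\,|\,S^t)$, then $S$ is the Siegel matrix of [GL1].

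In dimension 1 the picture is complete:

**Theorem 0.2** ([Dr1], [BBP]). For $n=1$ the moduli space of t-motives is $\Omega/GL_r(\mathbb F_q[\theta])$. The modular forms satisfying a growth condition at infinity are the polynomials in the coefficients of the universal Drinfeld module.

The case $n=r-1$ is dual to this one ([GL2], Corollary 8.4). For $2\le n\le r-2$, some pure t-motives are not uniformizable. Grishkov and Logachev conjectured that, on the uniformizable ones, the lattice map has open image and generically discrete fibres. They proved a local result in this direction for $r=2n$ ([GL1], 0.6 and 0.9). Their conjecture follows from the work of Pink, Hartl and Juschka (see 1.3):

**Theorem 0.3** ([HJ], [H2]). A pure uniformizable t-motive is determined by its lattice, and $\Omega$ is open.

Further, the uniformizable locus of a family is open [BH]. Hartl [H1] uniformized the corresponding part of his stack of abelian sheaves in the manner of Rapoport and Zink. These results do not determine the functions on $\Omega/GL_r(\mathbb F_q[\theta])$, and they do not relate lattices to the non-uniformizable t-motives.

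**Definition 0.4.** A *modular form* of weight $k\in\mathbb Z$ is an analytic function $f$ on $\tilde\Omega$ such that
$$f(\alpha P\gamma)=\det(\alpha)^{-k}f(P)\qquad\text{for all }\alpha\in GL_n(C),\ \gamma\in GL_r(\mathbb F_q[\theta]).$$
No growth condition is imposed. We denote the space of such forms by $\mathrm{Mod}_k$. Meromorphic modular forms are defined in the same way, and those of weight 0 are called *modular functions*.

Modular forms for t-motives are proposed in [GL3], Section 19.4. The following question is left open in that paper, with doubts that the answer is positive.

**Problem 0.5.** Do non-constant modular forms exist for $2\le n\le r-2$?

The answer depends on $\gcd(n,r)$.

**Theorem 0.6.** Let $2\le n\le r-2$.

(1) If $\gcd(n,r)>1$, then every meromorphic modular form is constant, and hence zero if its weight is not 0.

(2) Let $\gcd(n,r)=1$. The pure t-motives, uniformizable or not, form a smooth irreducible Deligne–Mumford stack $\mathcal M$ of dimension $d$ over $C$. Let $\omega=\det(M/\tau M)$ be its Hodge bundle. Then:

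(a) *Algebraicity.* For every $k$ the lattice map induces an isomorphism
$$H^0(\mathcal M,\omega^k)\xrightarrow{\ \sim\ }\mathrm{Mod}_k,$$
where the left side consists of algebraic sections.

(b) *Finiteness.* $\mathrm{Mod}_k=0$ for $k<0$, $\mathrm{Mod}_0=C$, and $\dim \mathrm{Mod}_k=O(k^d)$. This order of growth is attained on the multiples of some $k_0>0$.

(c) *Embedding.* The coarse moduli space of $\mathcal M$ is a dense open subscheme of $\mathrm{Proj}\bigoplus_k\mathrm{Mod}_k$.

(d) *Modular functions.* Every modular function is a quotient of two modular forms. The field of modular functions is the function field of $\mathcal M$. It is unirational, of transcendence degree $d$.

**Remark 0.6.A.** Non-uniformizable t-motives exist for every pair $(n,r)$ in (2); see 7.3. They have no lattice of full rank. Nevertheless, by (a), every modular form has a value at each of them. By (c), finitely many modular forms separate all isomorphism classes of pure t-motives.

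**Remark 0.6.B.** The case $r=2n\ge4$ studied in [GL1] falls under (1). The obstruction is the infinite stabilizer $G_0$ considered there.

**Method of the proof.** For (1), a form is invariant under the Zariski closure of an infinite unipotent stabilizer, and this invariance spreads over $\Omega$ (Section 2).

For (2), we write the t-motives by explicit equations and show that $\omega$ is ample (Section 3). This produces modular forms (Section 4). The main work is the converse, which has three steps.

- In the affine space of equations we find a linear subspace and a family of large tori, all consisting of uniformizable t-motives. They form Hartogs figures, so every modular form extends to $\mathcal M^{an}$ (Section 5).
- The extension is bounded on the locus of good reduction at infinity (Section 6). The special fibre may have infinitely many components, but almost all are images of a single projective variety birational to the Grassmannian. Lines in this Grassmannian give a uniform bound.
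- This bound forces polynomial growth in the coefficients of the equation (Section 7).

**0.7. Further research.** We do not decide whether $\bigoplus_k\mathrm{Mod}_k$ is finitely generated, and we have no exact formula for $\dim\mathrm{Mod}_k$. For $\gcd(n,r)>1$ one should look for modular forms on the covering of $\Omega$ given by the polarizations of [H1].

## 1. Definitions

**1.1.** Let $O$ be the ring of integers of $C$, and let $\mathbb F=\overline{\mathbb F}_q$ be its residue field. Put $\zeta=1/\theta$ and $z=1/T$. Analytic spaces are those of Berkovich [Be1], [Be2]. Their geometric points have values in complete algebraically closed extensions $C'$ of $C$, and $\Omega$, $\tilde\Omega$ are defined using all such $C'$. For a matrix $X$ of series in $T$, the matrix $X^{(1)}$ is obtained by raising the coefficients to the $q$-th power, and $\|X\|$ is the Gauss norm.

**1.2.** A *t-motive* over $C'$ is a left $C'[T,\tau]$-module $M$, free of rank $r$ over $C'[T]$ and free of rank $n$ over $C'\{\tau\}$, such that $(T-\theta)M\subset\tau M$. It is *pure* if the isocrystal $M\otimes C'((z))$ has only one slope ([G], 5.5.2). Its t-module is $E(M)\cong C'^n$, whose Lie algebra is dual to $M/\tau M$. The t-motive is *uniformizable* if $\exp:\mathrm{Lie}\,E(M)\to E(M)$ is surjective. In that case $L(M)=\ker\exp$.

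Let $m_*$ be a $C'[T]$-basis of $M$, written as a column, with $\tau m_*=\Phi m_*$. We use the following results of Anderson ([A], Sections 2 and 3; [G], 5.9; [HJ], Section 5). The t-motive $M$ is uniformizable if and only if
$$\Psi^{(1)}=\Phi\Psi\quad\text{for some }\Psi\in GL_r(C'\langle T\rangle).\tag{1.2.1}$$
The columns of $\Psi$ are then the Anderson generating functions of a basis $\lambda_1,\dots,\lambda_r$ of $L(M)$. The matrix $\Psi^{(1)}$ is analytic and invertible at $T=\theta$, and the residue of $\Psi=\Phi^{-1}\Psi^{(1)}$ there is $-(dm_i(\lambda_j))$. Hence the period matrix of this basis satisfies
$$\ker P=\Psi^{(1)}(\theta)^{-1}\,\mathrm{Im}\,\Phi(\theta).\tag{1.2.2}$$
The coefficients of any solution of (1.2.1) are algebraic over those of $\Phi$. So uniformizability does not change when $C'$ is enlarged.

**1.3.** We need Theorem 0.3 in the following form.

(a) Let $M_1,M_2$ be pure and uniformizable. Every linear isomorphism of their Lie algebras which maps $L(M_1)$ onto $L(M_2)$ comes from an isomorphism of t-modules.

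(b) $\Omega$ is open in the analytic Grassmannian.

(c) Let $P$ have rank $n$. Suppose that it is defined over a finite extension $K'$ of $K_\infty$, or over the completion of $K'(x_1,\dots,x_m)$ for the Gauss norm of some radius $\rho>0$. Suppose also that, for every subspace $W\subset K_\infty^r$, the span of $P(W)$ has dimension at least $\frac nr\dim W$. Then $P\in\tilde\Omega$.

Statement (a) is the full faithfulness in [HJ], Theorem 3.34. Let us recall how (b) and (c) are obtained. The matrix $P$ defines a Hodge–Pink structure on the trivial isocrystal, and hence a $\sigma$-bundle. By the description of the essential image in [HJ], we have $P\in\tilde\Omega$ if and only if this $\sigma$-bundle is isoclinic. Tensor with the simple isocrystal $D$ which makes the slope zero. The condition becomes admissibility in the sense of [H2], Section 2.4.

Admissibility is an open condition ([H2], Section 3.2). Over the fields in (c), whose value groups are finitely generated, it follows from weak admissibility ([H2], Theorem 2.5.3). Finally, a maximal destabilizing subobject is stable under $\mathrm{Aut}(D)$, so it has the form $W\otimes D$. Thus the inequality in (c) implies weak admissibility.

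**Lemma 1.4** (compare [H2], Chapter 3). The spaces $\Omega$ and $\tilde\Omega$ are non-empty and connected.

**Proof.** Let $S_0$ be a matrix over $\overline{K_\infty}$. Let $\xi_\rho$ be the Gauss point of the polydisc of Siegel matrices with centre $S_0$ and radius $\rho$. It lies over the generic point of the Grassmannian, so $P(W)$ spans a space of dimension $\min(n,\dim W)$. By 1.3(c), the path $\rho\mapsto\xi_\rho$ lies in $\Omega$. For two choices of $S_0$ these paths eventually coincide. Every component of $\Omega$ is open, so it contains a polydisc of this kind. Hence $\Omega$ is connected, and so is the $GL_n$-torsor $\tilde\Omega$ over it. $\square$

**1.5. Hartogs' theorem.** Let $Y$ be a connected smooth strictly affinoid space, and $Y'\subset Y$ a non-empty strictly affinoid subdomain. Let $B$ be a closed disc with boundary circle $\partial B$. Then every analytic (resp. meromorphic) function on $(Y\times\partial B)\cup(Y'\times B)$ extends to $Y\times B$.

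For analytic functions this is immediate: the negative Laurent coefficients vanish on $Y'$, hence on $Y$. For meromorphic functions it is due to Bartenwerfer and Lütkebohmert; see [Ba], [Lü]. The meromorphic case is used only for 0.6(2d).

**Lemma 1.6.** Let $X$ be a smooth variety over $C$, and $Z\subset X$ a nowhere dense closed subvariety. Let $f$ be an analytic (resp. meromorphic) section of a line bundle on $X$, defined on $X^{an}-Z^{an}$. Suppose that each component of $Z$ of codimension 1 has a point near which $f$ extends. Then $f$ extends to $X^{an}$.

**Proof.** By stratifying $Z$, we may assume it smooth and irreducible, of codimension $e$. Each point of $Z^{an}$ has a neighborhood $Y\times B^e$ in which $Z$ is $Y\times0$ ([K], Theorem 1.18). If $e\ge2$, apply 1.5 to the base $Y\times B^{e-1}$ and its subdomain $Y\times(\partial B)^{e-1}$. If $e=1$, then 1.5 shows that the open set of points of $Z^{an}$ near which $f$ extends is also closed. Since $Z^{an}$ is connected, this set is all of $Z^{an}$. $\square$

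## 2. The case of a common divisor

**Proof of 0.6(1).** Let $n=gn_0$ and $r=gr_0$ with $g>1$. By 1.3(b) and 1.4, there is a pure uniformizable t-motive over $C$ of rank $r_0$ and dimension $n_0$. Let $P_0\in\tilde\Omega$ be the block diagonal period matrix of its $g$-th power. Let $E_{12}$ be the elementary $g\times g$ matrix, and put $\nu=E_{12}\otimes I_{r_0}$, $\nu'=E_{12}\otimes I_{n_0}$. Then $P_0\nu=\nu'P_0$. So the linear maps
$$u_s(P)=(1-s\nu')P(1+s\nu)$$
fix $P_0$.

Let $f$ be a meromorphic modular form. Then $f\circ u_s=f$ for all $s\in\mathbb F_q[\theta]$. Write $f=f_1/f_2$ near $P_0$. Every Taylor coefficient at $P_0$ of $(f_1\circ u_s)f_2-(f_2\circ u_s)f_1$ is a polynomial in $s$ with infinitely many roots, so it vanishes. Since $\det(1-s\nu')=1$, we get
$$f(P(1+s\nu))=f(P)\tag{2.1}$$
for $(P,s)$ near $(P_0,0)$.

The Taylor coefficients in $s$ of the left side are meromorphic on the connected space $\tilde\Omega$. Hence (2.1) holds for small $s$ near every $P$ at which $f$ is analytic. By modularity, it also holds with $\nu$ replaced by any conjugate under $SL_r(\mathbb F_q[\theta])$.

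This group is Zariski dense in $SL_r$. So the conjugates of $\nu$ span an $SL_r$-stable space of matrices containing a non-scalar element, and this space contains $\mathfrak{sl}_r$. Since $\ker P\ne0$, the space $P\cdot\mathfrak{sl}_r$ consists of all $n\times r$ matrices. Hence, for suitable conjugates $\nu_j$, the map $(s_j)\mapsto P\prod_j(1+s_j\nu_j)$ is a submersion at 0. The function $f$ is constant along this map. So $f$ is constant near $P$, and therefore everywhere. $\square$

*From now on $\gcd(n,r)=1$ and $2\le n\le r-2$.*

## 3. From a t-motive to its equation

We use a variant of the elliptic sheaves of [Dr2] and the abelian sheaves of [H1]. For a scheme $S$ over $\mathbb F_q[[\zeta]]$, let $\sigma=\mathrm{id}\times\mathrm{Frob}_S$ act on $\mathbb P^1\times S$. Let $[\theta]\subset\mathbb P^1\times S$ be the section $z=\zeta$.

**Definition 3.1.** An $S$-point of the stack $\mathfrak M$ consists of the following data.

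(a) A chain of vector bundles $\mathcal E_i\subset\mathcal E_{i+1}$ ($i\in\mathbb Z$) of rank $r$ on $\mathbb P^1\times S$. We require that $\mathcal E_{i+r}=\mathcal E_i(\infty)$, that $\chi(\mathcal E_i)=i$, and that each $\mathrm{gr}_i=\mathcal E_{i+1}/\mathcal E_i$ is a line bundle on $\infty\times S$.

(b) Compatible injections $\tau:\sigma^*\mathcal E_i\to\mathcal E_{i+n}$, whose cokernels are vector bundles of rank $n$ on $[\theta]$.

We put $\mathcal M=\mathfrak M\otimes C$ and $\omega=\det(\mathcal E_r/\tau\sigma^*\mathcal E_{r-n})$.

The stack of chains is algebraic, and $\tau$ is a datum of finite type. So $\mathfrak M$ is algebraic and locally of finite type. Each open substack where $H^0(\mathcal E_{-c})=0$, with $c$ fixed, is of finite type. Put
$$U_i=\tau^{-1}\mathcal E_{i+n}/\sigma^*\mathcal E_i\ \subset\ (\sigma^*\mathcal E_i)([\theta])/\sigma^*\mathcal E_i .$$
This is a compatible system of subbundles of rank $n$ in bundles of rank $r$ on $S$. The next lemma is the usual deformation argument for shtukas (compare [V]).

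**Lemma 3.2.** Let $S_0\subset S$ be defined by an ideal of square zero. For an $S_0$-point of $\mathfrak M$, the chain $\sigma^*\mathcal E_\bullet$ has a canonical lift to $S$. Lifting the point to $S$ is equivalent to lifting the system $U_\bullet$ in this lifted chain. In particular, $\mathfrak M$ is a Deligne–Mumford stack, and $\mathcal M$ is smooth of dimension $d$.

**Proof.** The Frobenius of $S$ factors through $S_0$. This gives the canonical lift, which equals $\sigma^*$ of any lift of $\mathcal E_\bullet$. A lift of $U_\bullet$ defines a modification of it along $[\theta]$. This modification is a lift of $\mathcal E_{\bullet+n}$, together with a lift of $\tau$, and the two constructions are mutually inverse. Over $C$ the section $[\theta]$ misses $\infty$, so $U_\bullet$ is a single point of a Grassmannian. $\square$

**Lemma 3.3.** Restriction to $\mathbb A^1$ identifies the $C'$-points of $\mathcal M$ with the pure t-motives over $C'$.

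**Proof.** Let $M$ be pure. By the Dieudonné–Manin classification ([La], Appendix B),
$$M\otimes C'((z))\cong C'((1/x)),\qquad T=x^r,\qquad \tau\Big(\sum a_jx^j\Big)=\sum a_j^qx^{j+n}.$$
Extend $M$ to $\mathbb P^1$ by the lattice $\{\deg_x<i\}$, and call the result $\mathcal E_i$. After multiplying the isomorphism by a power of $x$, we have $\chi(\mathcal E_i)=i$.

Any other chain defines a degree function $\deg'$ which $\tau$ raises by $n$ and $T$ raises by $r$. Since $\gcd(n,r)=1$, the difference $\deg'(x^j)-j$ is constant. The condition on $\chi$ makes it 0. So the chain is unique.

Conversely, a point of $\mathcal M$ satisfies $\tau^r\mathcal E_i=T^n\mathcal E_i$ near $\infty$, which is purity. Freeness over $C'\{\tau\}$ follows from the basis constructed in 3.4. $\square$

**3.4. Equations.** Put $V_i=H^0(\mathcal E_i)$ and $\mathcal D=\deg(M-\{0\})$. The set $\mathcal D$ is stable under adding $n$ and $r$, so it contains all integers $\ge\min\mathcal D+nr$. Moreover, $\dim V_i=\#\{a\in\mathcal D:a<i\}$, and this equals $i$ for large $i$. Hence $-nr\le\min\mathcal D\le0$. With $c=nr$ we get
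$$V_{-c}=0,\qquad H^1(\mathcal E_i)=0\ \text{ for } i\ge c.\tag{3.4.1}$$
Thus $\mathcal M$ is of finite type, and only finitely many sets $\mathcal D$ occur.

The set $\mathcal B=\mathcal D-(\mathcal D+n)$ has one element in each class modulo $n$. For $b\in\mathcal B$ choose $e_b\in M$ with leading term $x^b$, and put $e_{b+jn}=\tau^je_b$. The elements $e_a$, $a\in\mathcal D$, form a $C'$-basis of $M$. Since $(T-\theta)M\subset\tau M$, we have $b+r\in\mathcal D+n$ and
$$Te_b=\theta e_b+\sum_{a\in\mathcal D+n,\ a<b+r}c_{ba}\,e_a+e_{b+r}\qquad(b\in\mathcal B).\tag{3.4.2}$$
Write $b+r=b'+j_bn$ with $b'\in\mathcal B$. Then
$$b\mapsto b'\text{ is an }n\text{-cycle},\qquad j_b\ge1,\qquad \sum_bj_b=r.\tag{3.4.3}$$

Conversely, take arbitrary coefficients $c_{ba}$ in a $C$-algebra $R$. Then (3.4.2) defines a module which is free over $R[T]$ on the $e_a$ with $a\notin\mathcal D+r$. Its filtration by degree gives an $R$-point of $\mathcal M$. We obtain morphisms $\mathbb A_{\mathcal D}\to\mathcal M$ from finitely many affine spaces, whose images cover $\mathcal M$.

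Let $\mathcal M_0\subset\mathcal M$ be the open substack where $V_0=0$, that is, where $\mathcal D=\{0,1,2,\dots\}$. Let $\mathbb A$ be the corresponding affine space. Over $\mathcal M_0$ the $V_i$ ($i\ge0$) are vector bundles, with $V_{i+1}/V_i=\mathrm{gr}_i$. A lift to $\mathbb A$ is a basis of $V_n$ adapted to this flag, in which the leading coefficients of (3.4.2) equal 1.

So $\mathbb A\to\mathcal M_0$ is a torsor under the group $G$ of triangular matrices whose diagonal entries satisfy $g_b=g_{b'}^{q^{j_b}}$. We have $G=\mu\ltimes G^0$, where $G^0$ is connected unipotent and $\mu\cong\mathbb F_{q^r}^\times$ fixes the origin of $\mathbb A$. On $\mathbb A$, the bundle $\omega$ is generated by
$$\eta=e_0\wedge\dots\wedge e_{n-1}.$$

**Proposition 3.5.** There is a finite étale Galois covering $\mathcal M'\to\mathcal M$ by a smooth quasi-projective variety on which $\omega$ is ample. There is a section $\Delta\in H^0(\mathcal M,\omega^{q^r-1})$ whose non-vanishing locus is $\mathcal M_0$.

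**Proof.** Let $\mathcal M'$ classify the points of $\mathcal M$ together with a $\tau$-invariant basis of $M/T^mM$. It is a $GL_r(\mathbb F_q[T]/T^m)$-torsor over $\mathcal M$. By (3.4.1), for large $m$ the bundle $V_{c+2r}$ is a subbundle of the trivial bundle $M/T^mM$. So $V=V_{c+r}$ defines a morphism from $\mathcal M'$ to a Grassmannian.

We claim that it is a monomorphism. Inside $M/T^mM$ we recover $V_c=\{v\in V:Tv\in V\}$ and $V_{c+2r}=V+TV$. We also recover $\tau:V\to V_{c+2r}$, because $\tau$ is the Frobenius on coordinates. The standard resolution
$$0\to V_c\otimes\mathcal O(-1)\to V\otimes\mathcal O\to\mathcal E_{c+r}\to0$$
then recovers $\mathcal E_{c+r}$, the map $\tau$ and the level structure. The rest of the chain is obtained by applying $\tau$ and $T$ near $\infty$. This proves the claim. By Zariski's main theorem, $\mathcal M'$ is quasi-projective and $(\det V)^{-1}$ is ample on it.

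On $\mathcal M$ we have $\mathrm{gr}_i^{\,q}\cong\mathrm{gr}_{i+n}$ and $\mathrm{gr}_{i+r}\cong\mathrm{gr}_i$. So $\mathrm{gr}_i^{\,q^r-1}$ is trivial. Up to products of the $\mathrm{gr}_i$, all the bundles $(\det V_i)^{-1}$ with $i\ge c$ equal one bundle $\lambda$. The exact sequence
$$0\to\sigma^*V_c\to V_{c+n}\to M/\tau M\to0$$
gives $\omega^{q^r-1}\cong\lambda^{(q-1)(q^r-1)}$. Hence $\omega$ is ample.

Finally, the determinant of $V_c\to\mathcal E_c/\mathcal E_0$ is non-zero exactly where $V_0=0$. Take for $\Delta$ its $(q-1)(q^r-1)$-th power. $\square$

By an analytic object on $\mathcal M^{an}$ we mean a Galois invariant object on $\mathcal M'^{an}$. A superscript $u$ denotes the uniformizable locus.

## 4. From a family of t-motives to a Siegel matrix

The first assertion of the next lemma is due to Böckle and Hartl [BH].

**Lemma 4.1.** The set $\mathcal M'^u$ is open. Each of its points has an étale neighborhood $S$ on which (1.2.1) has an analytic solution. The resulting period map $S\to\Omega$ is analytic and étale.

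**Proof.** Take a solution of (1.2.1) at a geometric point. The separable closure of the residue field is dense in its completed algebraic closure. So we can approximate the solution by a polynomial matrix $\Psi_0$ whose coefficients are analytic on an étale neighborhood $S$. After shrinking $S$, the matrix $\Psi_0$ is invertible on a disc $|T|\le\rho$ with $\rho>1$, and
$$\Phi_1=(\Psi_0^{(1)})^{-1}\Phi\Psi_0$$
is uniformly at distance less than 1 from $I_r$ on this disc. Then
$$\Psi=\Psi_0\,\Phi_1^{-1}\,(\Phi_1^{(1)})^{-1}(\Phi_1^{(2)})^{-1}\cdots\tag{4.1.1}$$
converges and solves (1.2.1) over $S$. Repeated use of $\Psi=\Phi^{-1}\Psi^{(1)}$ shows that $\Psi^{(1)}$ is analytic and invertible for $|T|<|\theta|^q$. By (1.2.2), the period map is analytic.

The coefficients of $\Psi^{(1)}$ are $q$-th powers, so $\Psi^{(1)}(\theta)$ has zero differential. The space $\mathrm{Im}\,\Phi(\theta)$ is the annihilator of $U_\bullet$, written in the basis $\sigma^*m_*$. By Lemma 3.2, the differential of $\mathrm{Im}\,\Phi(\theta)$ is an isomorphism. By (1.2.2), the same holds for the period map, which is therefore étale. $\square$

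**Proposition 4.2.** The lattice map gives injections
$$H^0(\mathcal M,\omega^k)\hookrightarrow\mathrm{Mod}_k\hookrightarrow H^0(\mathcal M^u,\omega^k),$$
whose composition is restriction. It also embeds the field of modular functions into the meromorphic functions on $\mathcal M^u$. The stack $\mathcal M$ is irreducible, and $\mathcal M_0^u$ is connected.

**Proof.** We use one fact which is proved independently in Lemma 5.2: the origin of each $\mathbb A_{\mathcal D}$ is uniformizable.

The spaces $S$ of Lemma 4.1 form an étale covering both of $\mathcal M'^u$ and of $\Omega$. Let $f$ be a modular form. Choose coordinates $y_1,\dots,y_n$ on the Lie algebra over $S$, and let $P$ be the period matrix. The section $f(P)(dy_1\wedge\dots\wedge dy_n)^k$ does not depend on the choices, so it descends to $\mathcal M^u$. It determines $f$. Modular functions are treated in the same way.

Conversely, by 1.3(a), the same formula attaches to a section of $\omega^k$ a well defined function on the geometric points of $\tilde\Omega$. This function has the transformation law of Definition 0.4. It is analytic on an étale covering, hence analytic.

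By 1.3(a) we also have a surjection from $\Omega$ onto the topological space of $\mathcal M^u$. It is continuous, because étale maps are open. By Lemma 1.4, $\mathcal M^u$ is connected. Each irreducible component of $\mathcal M$ is the closure of the image of some $\mathbb A_{\mathcal D}$, so it meets $\mathcal M^u$. Since $\mathcal M$ is smooth, it is irreducible. This gives injectivity of the first map.

Finally, $\mathcal M_0^u$ is the image of $\Omega-\{\Delta=0\}$. This set is connected, being the complement of a proper analytic subset of a smooth connected space ([Be1], Section 3.3). $\square$

## 5. Passage to the non-uniformizable t-motives

The t-module of (3.4.2) has coordinates $x_b$, $b\in\mathcal B$. Put $x_{b+jn}=x_b^{q^j}$. Then $T$ acts by
$$\varphi(x)_b=\theta x_b+\sum_a c_{ba}x_a+x_{b+r}.$$
To test uniformizability we may assume that $|C'^\times|=\mathbb R_{>0}$.

For $u\in\mathbb R^n$, let $B(u)$ be the polydisc $\log|x_b|\le u_b$. Rescale it to the unit polydisc, and rescale each $\varphi(x)_b$ to have supremum norm 1. Reduction then gives an endomorphism of $\mathbb G_a^n$ over the residue field. We call $u$ *good* if this endomorphism has finite kernel.

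**Lemma 5.1.** Suppose there is a continuous path $u(s)$, $s\in\mathbb R$, of good points, all of whose coordinates tend to $\pm\infty$ as $s\to\pm\infty$. Then $M$ is uniformizable.

**Proof.** Let $u$ be good. The rescaled map of unit polydiscs has finite reduction. So it is finite ([BGR], 6.3.5), and hence surjective. Since $\varphi(x)_b$ contains the term $\theta x_b$, it follows that $\varphi(B(u))\supset\theta B(u)$.

The image of $\exp$ is stable under $\varphi$, and it contains $B(u(s))$ for $s\ll0$. Whenever it contains $B(u(s))$, it contains $\theta B(u(s))$. By uniform continuity of the path on compact intervals, it contains $B(u(s))$ for all $s$. $\square$

**Lemma 5.2.** Assume (3.4.3). For arbitrary $\ell_b\in C'$, the t-module
$$\varphi(x)_b=\theta x_b+\ell_bx_b^q+x_{b'}^{q^{j_b}}$$
is uniformizable.

**Proof.** Number the indices $1,\dots,n$ along the cycle. Put $u_1=s$, and for $b<n$ define
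$$q^{j_b}u_{b+1}=\max(\log|\theta|+u_b,\ \log|\ell_b|+qu_b).$$
The reduction at $u$ has components $p_b(x_b)+\beta_bx_{b'}^{q^{j_b}}$, where $p_b$ has $\tau$-degree at most 1. For $b<n$ both $p_b$ and $\beta_b$ are non-zero. For $b=n$ at least one of them is non-zero.

On the kernel, the first $n-1$ equations express $x_2,\dots,x_n$ through $x_1$. The last equation becomes $(Q+\beta_n\tau^{j_n})x_1=0$, where $Q$ is a Laurent polynomial in $\tau$ which is non-zero if $p_n\ne0$. Its degree is at most $n-(r-j_n)<j_n$. So this equation is non-trivial, and the kernel is finite. Now apply Lemma 5.1. $\square$

On $\mathbb A$ we have $\mathcal B=\{0,\dots,n-1\}$. We write $\ell_b=c_{b,b+n}$ for the coefficient of $x_b^q$ in $\varphi(x)_b$. We write $\mathbf c$ for the collection of all the other coordinates.

**Lemma 5.3.** There is a rational number $\delta>0$ such that, for all $R\in|C^\times|$ with $R>|\theta|$, the set
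$$\mathbb T_R=\{\,|\ell_b|=R\text{ for all }b,\ \ |\mathbf c|\le R^\delta\,\}$$
lies in $\mathbb A^u$.

**Proof.** For $a\in\mathbb Z$ put
$$w_a=\sum_{j\ge1}q^{\,j-1+\lfloor(a-jr)/n\rfloor}.$$
The series converges because $r>n$. We have $w_{a+n}=qw_a$, and $w_{b+r}=w_{b+n}+1$ for $0\le b<n$. Further, $w_{a+1}>w_a$, because $n$ divides $a+1-jr$ for some $j$. Let $\delta_0=\min_b(w_{b+r}-w_{b+r-1})$. Then $0<\delta_0\le1$. Choose a rational $\delta$ with $0<\delta<\delta_0$.

For $s\le0$, take the polydisc $|x_b|\le R^s$. In $\varphi(x)_b$, the term $\ell_bx_b^q$ dominates all others except possibly $\theta x_b$. So the reduction is diagonal, with finite kernel.

For $s\ge0$, take the polydisc $|x_b|\le R^{sw_b}$. On it, $x_a$ has norm $R^{sw_a}$ for all $a\ge0$. Divide $\varphi(x)_b$ by a constant of absolute value $R^{sw_{b+n}}$. Its terms then have the following norms.

- The term $\ell_bx_b^q$ has norm $R$.
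- The term $x_{b+r}$ has norm $R^s$.
- The term $\theta x_b$ has norm less than $R$.
- Every other term has norm at most $R^{\delta+(1-\delta_0)s}<R^{\max(1,s)}$.

So the reduction of $\varphi(x)_b$ is a non-zero multiple of $x_b^q$ for $s<1$, and of $x_{b'}^{q^{j_b}}$ for $s>1$. For $s=1$ both terms occur, and the kernel is finite by the computation in Lemma 5.2. Now apply Lemma 5.1. $\square$

**Proposition 5.4.** Every analytic (resp. meromorphic) section $f$ of $\omega^k$ on $\mathcal M^u$ extends to $\mathcal M^{an}$.

**Proof.** First we show that $\mathbb A^u$ is connected. Its component containing the origin is stable under the connected group $G^0$. It is also stable under $\mu$, which fixes the origin. So this component is the preimage of an open and closed subset of $\mathcal M_0^u$. By Proposition 4.2, it is all of $\mathbb A^u$.

Write $f=F\eta^k$ on $\mathbb A^u$. By Lemma 5.2, the open set $\mathbb A^u$ contains the compact set $\{|\ell_b|\le R,\ \mathbf c=0\}$. Together with Lemma 5.3, this shows that for some $\varepsilon>0$ it contains
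$$\mathbb T_R\ \cup\ \{|\ell_b|\le R,\ |\mathbf c|\le\varepsilon\}.$$
Apply 1.5 to the variables $\ell_0,\dots,\ell_{n-1}$ in turn. We obtain an extension of $F$ to the polydisc
$$\mathbb B_R=\{|\ell_b|\le R,\ |\mathbf c|\le R^\delta\}.$$

For different $R$ these extensions agree near the origin, so they glue to a function on $\mathbb A^{an}$. It equals $F$ on $\mathbb A^u$, because $\mathbb A^u$ is connected. By the identity theorem, the extended section $F\eta^k$ is $G$-invariant. So it descends to $\mathcal M_0^{an}$.

Each irreducible component of $\mathcal M-\mathcal M_0$ is the closure of the image of some $\mathbb A_{\mathcal D}$. By Lemma 5.2 it contains a uniformizable point, and $f$ is already defined near that point. The same holds for the components above it in $\mathcal M'$. Now apply Lemma 1.6. $\square$

## 6. Reduction at infinity

**6.1. Local structure.** Let $S\to\mathfrak M$ be étale. Near a point of the special fibre, choose an isomorphism of $\mathcal E_\bullet$ with the standard chain in a neighborhood of $\infty\times S$. Its pull-back by $\sigma$ trivializes $\sigma^*\mathcal E_\bullet$. The system $U_\bullet$ then defines a morphism from $S$ to the standard local model for $GL_r$. This morphism is étale by Lemma 3.2.

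The special fibre of the local model classifies the chains of lattices
$$\Lambda_i\subset\Lambda'_i\subset z^{-1}\Lambda_i,\qquad \dim\Lambda_i'/\Lambda_i=n,$$
where $\Lambda_\bullet$ is the standard chain in $\mathbb F((z))^r$. Here $\Lambda_i$ corresponds to $\sigma^*\mathcal E_i$, and $\Lambda_i'$ to $\tau^{-1}\mathcal E_{i+n}$.

Görtz [Gö] proved that the local model is flat, that its special fibre is reduced, and that the components of this fibre are Schubert varieties in the affine flag variety. Hence $\mathfrak M$ is flat, and $\mathfrak M_{\mathbb F}$ is reduced of pure dimension $d$.

We call an irreducible component $Z$ of $\mathfrak M_{\mathbb F}$ *constant of index $i$* if $\tau\sigma^*\mathcal E_i=\mathcal E_i$ on $Z$. Only the class of $i$ modulo $r$ matters.

**Lemma 6.2.** Let $Z$ be a component, and let $\kappa$ be a separable closure of its function field. If the $\kappa(T)$-space defined by $\mathcal E_\bullet$ has a proper non-zero $\tau$-stable subspace, then $Z$ is constant. All but finitely many components are constant.

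**Proof.** On a small irreducible étale chart $S$ of $Z$, the subspace defines subbundles $\mathcal W_i\subset\mathcal E_i$. Choose the trivialization of 6.1 so that they correspond to a coordinate subspace $W\subset\mathbb F((z))^r$. The image of $S$ is dense in a Schubert variety $Y$.

In the special fibre, $\tau$ is bijective over $\mathbb A^1$. So the cokernel of $\tau:\sigma^*\mathcal W_i\to\mathcal W_{i+n}$ is supported at $\infty$. Its length is $\chi(\mathcal W_{i+n})-\chi(\mathcal W_i)$. This means that on the image of $S$
$$\dim\frac{\Lambda'_i\cap W}{\Lambda_i\cap W}=\dim\frac{\Lambda_{i+n}\cap W}{\Lambda_i\cap W}\quad\text{for all }i.\tag{6.2.1}$$
By semicontinuity, the left side is at least the right side everywhere on $Y$.

Since $W$ is proper and non-zero, there is an index $j$ with
$$\Lambda_{j-1}\cap W\ne\Lambda_j\cap W=\Lambda_{j+1}\cap W.$$
The variety $Y$ is the closure of the Iwahori orbit of $w\Lambda_{\bullet+n}$, for some $w$ in the affine Weyl group. Suppose that the simple reflection moving $\Lambda_j$ occurs in a reduced expression of $w$. Then $Y$ contains the line of chains which differ from $\Lambda_{\bullet+n}$ only in the member $\Lambda_j$ and its translates by powers of $z$. At a general point of this line we have $\Lambda'_{j-n}\cap W=\Lambda_{j-1}\cap W$. This contradicts the inequality above.

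So that reflection does not occur, and $\Lambda'_{j-n}=\Lambda_j$ on $Y$. This says that $Z$ is constant of index $j$.

For the last assertion, write $\mathcal E_0=\bigoplus\mathcal O(a_j)$ at the generic point of $Z$, with the $a_j$ in decreasing order. We have $\tau\sigma^*\mathcal E_0\subset\mathcal E_0(\infty)$. If two consecutive $a_j$ differ by at least 2, the summands above the gap span a $\tau$-stable subspace. So the generic points of the non-constant components have no such gap, and they lie in a substack of finite type. $\square$

**6.3. The constant components.** The maps $\tau$ and $(z-\zeta)\tau^{-1}$ induce on $\mathfrak M$ maps of line bundles
$$g_j:\mathrm{gr}_j^{\,q}\to\mathrm{gr}_{j+n},\qquad h_j:\mathrm{gr}_{j+n}\to\mathrm{gr}_j^{\,q},\qquad g_jh_j=-\zeta.$$
Since $\mathfrak M$ is flat with reduced special fibre, exactly one of $g_j,h_j$ vanishes on a given component.

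Let $Z$ be constant of index $i$. By Lang–Drinfeld descent ([V], Lemma 3.3), the pair $(\mathcal E_i,\tau)$ comes, étale locally on $Z$, from one vector bundle $\mathcal G$ on $\mathbb P^1_{\mathbb F_q}$. Choose a basis of $\mathcal G(\infty)/\mathcal G$. The rest of the chain is then a complete flag
$$F_j=\mathcal E_{i+j}/\mathcal E_i\qquad(0\le j\le r)$$
in the standard $r$-dimensional space, on which $\tau$ acts as the Frobenius $\sigma$. Definition 3.1 becomes
$$\sigma F_j\subset F_{j+n}\quad(j\le r-n),\qquad F_{j+n-r}\subset\sigma F_j\quad(j\ge r-n).\tag{6.3.1}$$

For $0\le j<r-n$ we have $z\mathcal E_{i+j+n+1}\subset\mathcal E_i$, so $h_{i+j}=0$ on $Z$. For $r-n\le j<r$ we have $\tau\sigma^*\mathcal E_{i+j+1}\subset\mathcal E_{i+r}\subset\mathcal E_{i+j+n}$, so $g_{i+j}=0$ on $Z$. Therefore
$$v=\prod_{0\le j<r-n}g_{i+j}\ \prod_{r-n\le j<r}h_{i+j}$$
is generically non-zero on $Z$. It is a section of a line bundle $\mathcal L$ on $\mathfrak M$, and it divides $\zeta^r$.

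Where $v\ne0$, we have $F_{j+n+1}=F_{j+n}+\sigma F_{j+1}$ for $j<r-n$, and $F_{j+n-r}=F_{j+n-r+1}\cap\sigma F_j$ for $r-n\le j<r$. By induction,
$$F_{j+n}=F_n+\sigma F_j\quad(j\le r-n),\qquad F_{j+n-r}=F_n\cap\sigma F_j\quad(j\ge r-n).\tag{6.3.2}$$
Since $\gcd(n,r)=1$, these formulas express the whole flag rationally through $F_n$. Since $\dim Z=d$, at the generic point of $Z$ the space $F_n$ is a generic point of the Grassmannian $\mathrm{Gr}(n,r)_{\mathbb F}$.

So (6.3.2) defines a $GL_r(\mathbb F_q)$-equivariant rational map from $\mathrm{Gr}(n,r)_{\mathbb F}$ to the flag variety. Let $X$ be the closure of its image. It is a projective variety birational to the Grassmannian, and it does not depend on $Z$. The conditions (6.3.1) hold on $X$. Hence $(i,\mathcal G)$ defines a dominant morphism $\iota:X\to Z$.

In particular, $(i,\mathcal G)$ determines $Z$. So distinct constant components of the same index are disjoint.

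**Lemma 6.4.** There is an integer $c_1>0$, independent of $Z$, with the following property. Lift a general line of $\mathrm{Gr}(n,r)_{\mathbb F}$ to $X$ and compose with $\iota$. The resulting curve $\mathbb P^1\to Z$ meets no other constant component, and on it
$$\deg\omega\le c_1,\qquad\deg\mathcal L\ge1.$$

**Proof.** Suppose that the image of a flag lies on another constant component. That component has a different index, so some $F_j$ with $0<j<r$ is defined over $\mathbb F_q$. Then $F_n$ contains a rational line or lies in a rational hyperplane. These finitely many conditions have codimension $r-n\ge2$ and $n\ge2$ in the Grassmannian. A general line avoids them.

The degrees of the $\mathrm{gr}_{i+j}$ on a general line depend only on $X$. If we take $-n<i\le r-n$, then on this line
$$\omega\cong\bigotimes_{i\le j<r}\mathrm{gr}_j\ \otimes\bigotimes_{i\le j<r-n}\mathrm{gr}_j^{-q}.$$
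This gives $c_1$.

The section $v$ is not identically zero on a general line. If it had no zeros there, we would have $\deg\mathrm{gr}_{j+n}=q\deg\mathrm{gr}_j$ for all $j$. By periodicity, all these degrees would vanish. This contradicts $\deg F_n=-1$. $\square$

Let $f$ be an analytic section of $\omega^k$ on $\mathcal M^{an}$. For $y\in\mathfrak M(O)$, let $|f|(y)$ be its absolute value with respect to a generator of $y^*\omega^k$.

**Proposition 6.5 (Koecher principle).** For $k\ge0$, the function $|f|$ is bounded on $\mathfrak M(O)$.

**Proof.** Take an affine étale chart of $\mathfrak M\otimes O$ on which $\omega$ is trivial. The generic fibre of its formal completion is affinoid. Since the special fibre is reduced, the Shilov boundary corresponds to the generic points of the special fibre, and functions of norm at most 1 are integral ([Be1], 2.4.4; [BGR], 6.4.3).

So every component $Z$ defines a number $|f|_Z\in|C|$, independent of the chart, and $|f|(y)\le\sup_Z|f|_Z$. Let $K$ be the maximum of $|f|_Z$ over the finitely many non-constant components, with $K=0$ if there are none. Put $m=c_1k+1$. We claim that every constant component $Z$ satisfies
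$$|f|_Z\le K|\theta|^{rm}.\tag{6.5.1}$$

Suppose not, and scale $f$ so that $|f|_Z=1$. Remove from the special fibre all constant components other than $Z$. The section $v$ is invertible on the generic fibre. It satisfies $|v|_Z=1$, and $|v|_{Z'}\ge|\zeta|^r$ for every component $Z'$. So $f/v^m$ has norm 1 on $Z$, and norm at most 1 on the other remaining components.

Hence $f/v^m$ is an integral section of $\omega^k\otimes\mathcal L^{-m}$ on the remaining open formal substack, and its reduction is generically non-zero on $Z$. Pull it back to a general line of Lemma 6.4. We obtain a non-zero section of a line bundle on $\mathbb P^1$ of degree at most $c_1k-m<0$. This is a contradiction. $\square$

## 7. Main theorem

Uniformizable t-motives have potentially good reduction at infinity. This is due to Gardeyn (see the introduction of [H1]). We need a quantitative form.

**Lemma 7.1.** There is a constant $c_2$ with the following property. Every $\overline{K_\infty}$-point of $\mathbb T_R$ extends to a point $y\in\mathfrak M(O)$ such that $y^*\omega$ is generated by $\alpha\eta$, with $|\alpha|\le R^{c_2}$.

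**Proof.** The elements $e_0,\dots,e_{r-1}$ trivialize $\mathcal E_r$ on $\mathbb P^1$. In this basis, the entries of $\Phi$ are polynomials in $T$ and in the coordinates of $\mathbb A$. The determinant of $\Phi$ is a constant multiple of $(T-\theta)^n$. From $(\Psi^{-1})^{(1)}=\Psi^{-1}\Phi^{-1}$ we get $\|\Psi^{-1}\|^{q-1}\le\|\Phi^{-1}\|$. So $\|\Psi^{-1}\|$ is at most a fixed power of $R$.

By (4.1.1), we may take $M$, $\Psi_0$ and $\Psi$ over a finite extension $K'$ of $K_\infty$. Let $O'$ be its ring of integers. At the generic point of the special fibre of $\mathbb P^1_{O'}$, consider the lattice
$$\Big\{\sum a_je_j\ :\ a_j\in K'(T),\ \ \|(a_0,\dots,a_{r-1})\Psi\|\le1\Big\}.$$
It has the basis $\Psi_0^{-1}e_*$, in which $\tau$ has the matrix $\Phi_1\equiv I_r$. So $\tau$ is an isomorphism at this point.

This lattice extends each $\mathcal E_i$ to a reflexive sheaf on the regular surface $\mathbb P^1_{O'}$, that is, to a vector bundle. The inclusions of the chain, the map $\tau$, and the map $\tau^{-1}:\mathcal E_{i+n}\to(\sigma^*\mathcal E_i)([\theta])$ all extend, since they do so in codimension 1. They are injective on the special fibre, so their cokernels are flat. This gives the point $y$.

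Let $\sum a_je_j$ be a germ of a section of $\mathcal E_r$ at the point $\infty$ of the special fibre. The $a_j$ have no poles in $|z|<1$, and $\|a_j\|\le\|\Psi^{-1}\|$. By the maximum principle, $|a_j(\theta)|\le\|\Psi^{-1}\|$. Such germs generate the cokernel of $\tau$, and $e_j\in\tau M$ for $j\ge n$. Hence $|\alpha|\le\|\Psi^{-1}\|^n$. $\square$

**7.2. End of the proof.** The stack $\mathcal M$ is smooth and irreducible of dimension $d$, by 3.2 and 4.2.

*Parts (a), (b), (c).* Let $f\in\mathrm{Mod}_k$ with $k\ge0$. By Propositions 4.2 and 5.4, it extends to $\mathcal M^{an}$. Write $f=F\eta^k$, where $F$ is entire on $\mathbb A^{an}$. By Proposition 6.5 and Lemma 7.1,
$$\sup_{\mathbb B_R}|F|=\sup_{\mathbb T_R}|F|\le\mathrm{const}\cdot R^{c_2k}.$$
Letting $R\to\infty$, we see that $F$ is a polynomial of degree at most $c_2k/\delta$. So $f$ is algebraic on $\mathcal M_0$. Being analytic everywhere, it has no poles, and $f\in H^0(\mathcal M,\omega^k)$.

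The polynomial $F$ is determined by its restriction to a $d$-dimensional affine subspace of $\mathbb A$ which dominates $\mathcal M_0$. Hence $\dim\mathrm{Mod}_k=O(k^d)$, and $\mathrm{Mod}_0=C$.

The coarse moduli space is the quotient of $\mathcal M'$ by a finite group. By Proposition 3.5, some power $\omega^{k_0}$ descends to a very ample bundle on it. This gives the lower bound in (b). It also gives (c), because a variety with an ample line bundle is open and dense in Proj of its ring of sections.

If $f\ne0$ had weight $k<0$, multiplication by $f^{k_0}$ would embed $\mathrm{Mod}_{-kk_0}$ into $\mathrm{Mod}_0=C$. This is impossible. So both sides of (a) vanish for $k<0$.

*Part (d).* Let $f$ be a modular function. By Proposition 5.4, it extends to $\mathcal M^{an}$. Let $D_f$ be its polar divisor.

The pull-back of $D_f$ to $\mathbb A^{an}$ is the divisor of an entire function $H$. Indeed, on each polydisc $\mathbb B_R$ it has an equation, because Tate algebras are factorial. Normalize these equations to equal 1 at a fixed point outside the divisor. Their ratios are units on larger and larger polydiscs, so they tend to 1 on bounded sets. Hence the equations converge to $H$.

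An entire function without zeros is constant, so $G(C)$ acts on $H$ by a character. This character is trivial on $G^0(C)$, whose elements have order a power of the characteristic. Hence $H^{q^r-1}$ descends to an analytic function $h$ on $\mathcal M_0^{an}$, with divisor $(q^r-1)D_f$. The function $hf$ is also analytic there.

On each component of $\{\Delta=0\}\subset\mathcal M'$, choose a smooth point lying on no other component. Take a neighborhood $Y\times B$ of it as in Lemma 1.6, on which $D_f$ has an equation $t$. Then $h/t^{q^r-1}$ is a unit on $Y\times(B-\{0\})$.

A unit on a punctured disc has one Laurent term which dominates at all radii, so all terms of lower index vanish. The index of this term is bounded on $Y$, because it can be read off on $Y\times\partial B$. Thus $h$ has at most a pole along $Y\times0$.

For large $m$, both $\Delta^mh$ and $\Delta^mhf$ are therefore analytic near the chosen points. By Lemma 1.6, they are analytic on $\mathcal M^{an}$. So they define modular forms, and their quotient is $f$. By (a), $f$ is a rational function on $\mathcal M$. Conversely, since $\omega$ is ample, every rational function on $\mathcal M$ is a quotient of modular forms. Finally, $\mathbb A$ dominates $\mathcal M$, which gives unirationality. Theorem 0.6 is proved. $\square$

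**Remark 7.3.** Let us check that $\mathcal M^u$ does not contain all $C$-points of $\mathcal M$. There is a non-constant component $Z$: otherwise (6.5.1) would force all sections of the ample bundles $\omega^k$, $k>0$, to vanish.

By Lemma 6.2, the $\tau$-module over $\mathbb A^1$ is non-trivial at the geometric generic point of $Z$. By Lang–Drinfeld descent, triviality is equivalent to the vanishing of all Newton slopes at $\infty$, which is a closed condition. So the module is non-trivial at some $\mathbb F$-point. By flatness, this point lifts to a point $y\in\mathfrak M(O)$, for which we can take $\Phi\in GL_r(O\langle T\rangle)$.

A solution of (1.2.1) would then satisfy $\|\Psi\|\le1$ and $\|\Psi^{-1}\|\le1$, and so it would trivialize the reduction. Hence the pure t-motive defined by $y$ is not uniformizable.
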